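\documentstyle[preprint,aps,pra]{revtex}
\begin{document}
\draft
\title{Exact Wigner--Dyson Statistics in a Smooth Double Well, and How Many Levels Can Obey Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The levels above a single barrier in an infinite well are studied in the semiclassical limit. We construct a fixed, infinitely differentiable barrier for which the levels just above the top have exactly the limiting statistics of the Gaussian orthogonal ensemble, with no ensemble average. For a barrier of smoothness $C^r$ we prove that such statistics can extend over only $o(\hbar^{-2/(r+2)})$ consecutive levels, and that this bound is optimal for every $r>0$. They cannot occur above a square barrier or an analytic one.
\end{abstract}

\narrowtext

A conservative system with one degree of freedom cannot be classically chaotic, since its orbits are the level curves of the energy. The most widely used quantum test of chaos is the agreement of the level statistics with those of random matrices \cite{bgs,mehta}, which for spinless systems with time reversal symmetry means the Gaussian orthogonal ensemble (GOE). One would therefore expect a particle in a one-dimensional double well to fail this test.

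Berkovits {\it et al} \cite{bahl} nevertheless found numerical signs of GOE statistics in some forty levels just above a square barrier in an infinite well. After averaging over barrier heights, they fitted the spectral rigidity by $0.58$ times the GOE curve plus a constant. They associated the effect with the separatrix. Their work leaves open whether a double well can have true GOE statistics, and over how many levels.

Wu {\it et al} \cite{wu} reconstructed one-dimensional potentials from prescribed GOE spectra. These potentials oscillate ever more finely as levels are added, and Ujfalusi {\it et al} \cite{uvs} concluded from their numerics that the limit is nowhere continuous (see also Ref.~\cite{hs}). Statistics resembling those of random matrices have been reported for arrays of scatterers \cite{arrays}, and hold in certain ensembles of integrable bosonic Hamiltonians \cite{bls}.

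Killip and Stoiciu \cite{ks} proved convergence to random matrix statistics for unitary band matrices with random decaying coefficients. Similar theorems hold for Schr\"odinger operators with random decaying potentials \cite{random}, which have an unbounded number of wells. For a fixed potential with a nondegenerate maximum, or with a power law singularity at the bottom of a well, the known semiclassical results describe regularly spaced levels \cite{regular}.

To state the problem precisely, consider $H=-\hbar^2d^2/dx^2+V(x)$ with infinite walls at $x=\pm b$. We call $V\ge0$ a {\it barrier} if it is nondecreasing on $[-b,0]$ and nonincreasing on $[0,b]$, and write $V_0=V(0)$. It is of class $C^r$, where $r=k+\gamma$ with $k\ge0$ an integer and $0<\gamma\le1$, if
$|V^{(k)}(x)-V^{(k)}(x')|\le A|x-x'|^\gamma$ for some $A>0$. Let $N(E)$ be the number of levels $E_j\le E$. The spectrum is unfolded with the Weyl function
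\begin{equation}
\bar N(E)=\frac1{\pi\hbar}\int_{-b}^{b}\sqrt{(E-V)_+}\,dx .
\end{equation}
A {\it window} is an interval $[E_1,E_2]$ with $E_1\ge V_0$, and its size is $n=\bar N(E_2)-\bar N(E_1)$. Its statistics are those of the configuration $\{\bar N(E_j)-u\}$, with $u$ uniformly distributed between $\bar N(E_1)$ and $\bar N(E_2)$. The only average is thus along the spectrum of a single Hamiltonian.

A family of windows has {\it GOE statistics} if $n\to\infty$ and this configuration converges in law to the bulk point process of the GOE with unit density. We call the convergence {\it complete} if, in addition, all moments of the number $X_L$ of points in $[-L,L]$ converge for every integer $L$. Complete convergence includes the convergence of all correlation functions, as measures, and of the rigidity
\begin{equation}
\Delta_3(L)=\Big\langle\min_{c_1,c_2}\frac1L\int_u^{u+L}[N-c_1\bar N-c_2]^2\,d\bar N\Big\rangle .
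\end{equation}
Here the average is over the intervals contained in the window. For the GOE, $\Delta_3(L)\sim\pi^{-2}\ln L$ at large $L$ \cite{mehta}.

In this paper we prove two results. The first limits the number of levels that can follow the GOE. We write $\ln_+=\max(\ln,0)$.

{\it (I) For every $C^r$ barrier, every $\hbar$, every window and every $L\le n/2$,
\begin{equation}
\Delta_3(L)\le C_r\Big[1+\ln_+\frac{n_*}{n}\Big]^2,\qquad n_*=b\,(A/\hbar^2)^{1/(r+2)},
\label{bound}
\end{equation}
where $C_r$ depends only on $r$. Hence GOE statistics as $\hbar\to0$ require $n=o(\hbar^{-2/(r+2)})$. If also $r>1$ and $V_0-V(x)\ge c_0|x|^r$ with $c_0>0$, then $\Delta_3(L)$ is bounded independently of $\hbar$, $L$ and the window, and GOE statistics cannot occur.}

The second shows that GOE statistics do occur, up to the limit set by (I). In each case the barrier is independent of $\hbar$, and the windows have the form $[V_0,E_2(\hbar)]$.

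{\it (II) Complete convergence to GOE statistics, together with convergence of the level spacing distribution, takes place in each of the following cases.}

{\it (a) For every $r>0$, with some $C^r$ barrier and $n=\hbar^{-2/(r+2)+o(1)}$, as $\hbar\to0$.}

{\it (b) For every $r>0$ and every positive function $n_0(\hbar)=o(\hbar^{-2/(r+2)})$, with some $C^r$ barrier and $n\ge n_0(\hbar)$, along a sequence $\hbar\to0$.}

{\it (c) For every function $n_0(\hbar)=\hbar^{-o(1)}$, with some $C^\infty$ barrier and $n\ge n_0(\hbar)$, as $\hbar\to0$.}

{\it The barrier can have any height and any half-width $a<b$, with $V=0$ for $|x|\ge a$ and $V'\ne0$ for $0<|x|<a$.}

Case (c) is also optimal, since (I) applies to a $C^\infty$ barrier for every $r$.

Both proofs use the Pr\"ufer angle of a real solution $\psi$, defined by $\tan\theta=p\psi/(\hbar\psi')$ with $p>0$. For a continuous barrier and $p=\sqrt{E-V}$ it obeys
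\begin{equation}
d\theta=\frac p\hbar\,dx+\frac12\sin2\theta\;d\ln p
\label{prufer}
\end{equation}
in the Stieltjes sense. At a jump from $p$ to $\tilde p$ it changes by $-\arg(1+\rho e^{2i\theta})$, that is,
\begin{equation}
e^{2i\theta}\to\frac{e^{2i\theta}+\rho}{1+\rho e^{2i\theta}},\qquad\rho=\frac{p-\tilde p}{p+\tilde p}.
\label{jump}
\end{equation}
If $\theta(-b)=0$, Sturm's theorem says that $N$ is the integer part of $\theta(b)/\pi$. For a continuous barrier and $E>V_0$ this gives
\begin{equation}
|N-\bar N|\le1+\frac1{2\pi}\Big|\int\sin2\theta\;d\ln p\Big| .
\label{rem}
\end{equation}

We also need a crude bound valid at all energies. Let $N_I$ and $\bar N_I$ refer to a subinterval $I$ with walls at its ends. For $\hbar\le1/2$,
\begin{equation}
|N_I(E)-\bar N_I(E)|\le D\equiv C(b,V_0)\ln(1/\hbar).
\label{crude}
\end{equation}
To bound $N_I$ from above, replace $E-V$ by $\max(E-V,\hbar^2)$. To bound it from below, keep only the one or two intervals where $E-V\ge\hbar^2$, if there are any. Either operation changes $\bar N_I$ by at most $2b/\pi$ and leaves $\ln p$ with variation $O(\ln(1/\hbar))$, so Eq.~(\ref{rem}) gives Eq.~(\ref{crude}).

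We begin with the proof of (I). Let $J=[E_0,E_0+\epsilon]$ with $E_0\ge V_0+\epsilon$, and let $\|\cdot\|$ be the root mean square over $E\in J$. The main step is the estimate
\begin{equation}
\|N-\bar N\|\le C\,[1+\ln_+(\epsilon_*/\epsilon)],\qquad\epsilon_*=(A\hbar^r)^{2/(r+2)} .
\label{rms}
\end{equation}
Constants $C$ in this proof depend only on $r$. The use of an energy average and a maximal estimate to control the WKB error is in the spirit of Christ and Kiselev \cite{ck}.

Rescale length and energy so that $\hbar=A=\epsilon_*=1$. It suffices to treat the part $x\ge0$ of the integral in Eq.~(\ref{rem}), for an arbitrary $\theta(0)$. The other part follows by reflection. The function $Q=E_0-V$ is nondecreasing there, and $\epsilon\le Q\le p^2\le2Q$. Divide this half of the well into the intervals
\[
I_j=\{x:\ 2^j\le Q(x)<2^{j+1}\},
\]
with left ends $x_j$, and put $K=K_j=2^{j/2}$. On $I_j$ we have $K\le p\le2K$, and the variation of $\ln p$ is less than one. Thus $T_j=\int_{I_j}\sin2\theta\,d\ln p$ satisfies $|T_j|\le1$. With $\phi(x)=\int_{x_j}^xp$, the variation of $\theta-\phi$ on $I_j$ is also less than one. Integration by parts therefore gives
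\begin{equation}
|T_j|\le3\sup_{x\in I_j}|F(x)|,\qquad F(x)=\int_{x_j}^xe^{2i\phi}\frac{dQ}{2p^2}.
\label{lin}
\end{equation}

Set $c=\min(1/2,2/r)$ and $\tau=\tau_j=(1+1/\epsilon)K^{-c}$. At most $C[1+\ln_+(1/\epsilon)]$ nonempty intervals have $\tau_j>1$, and for these we use $|T_j|\le1$. For the others $K\ge1$, and we use the following estimate. Let $\mu$ be a real measure on $I_j$, without atoms and independent of $E$. Suppose that $|\mu|(I_j)\le C$, and that $|\mu|$ gives mass at most $CK^{-c}$ to every interval of length $K^{1+c}$. Then for $l=2,3$,
\begin{equation}
\Big\|\sup_{x\in I_j}\Big|\int_{x_j}^x(K/p)^le^{2i\phi}d\mu\Big|\,\Big\|\le C\tau^{1/3}.
\label{max}
\end{equation}

To prove this, write the mean square of the integral over a subinterval $P$ as a double integral over $x$ and $x'$. The energy derivative of the phase $2\phi(x)-2\phi(x')$ is monotone in $E$, with modulus at least $|x-x'|/2K$. The amplitude is monotone in $E$ and at most one. One integration by parts in $E$ bounds the averaged kernel by $CK/(\epsilon|x-x'|)$. Use this for $|x-x'|>K^{1+c}$, and the bound $1$ otherwise. The mean square is then at most $C\tau|\mu|(P)$. Now cut $I_j$ into $m=\lceil\tau^{-1/3}\rceil$ intervals of equal mass. The supremum is at most $C/m$ plus the sum of the moduli of the $m$ integrals. Its norm is at most $C/m+C\sqrt{m\tau}$, which proves Eq.~(\ref{max}).

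If $r\le1$, take $d\mu=dQ/K^2$. An interval of length $K^{1+c}$ has mass at most $K^{r(1+c)-2}\le K^{-c}$. Hence $\|T_j\|\le C\tau_j^{1/3}$. These bounds form a geometric series, and Eq.~(\ref{rms}) follows.

If $r>1$, we set aside at the outset the intervals with $K_jx_j<1$. They form an initial segment. On the union of all but the last of them, the length times the largest value of $p$ is less than $\pi$. So $\psi$ has at most one zero there, and $\theta$ changes by at most $2\pi$. By Eq.~(\ref{prufer}), the sum of $T_j$ over the segment is bounded by a constant.

On a remaining interval with $\tau_j\le1$, put $d=d(x)=\min(x,K^{2/r})$, so that $d\ge1/K$. Put also $g=\min(1,r-1)$. On $[x-d,x]$ we have $0\le Q\le2K^2$ and $d^r\le K^2$. The interpolation inequality for H\"older norms bounds $|Q'|$ there by $CK^2/d$, and the H\"older constant of $Q'$ of exponent $g$ by $CK^2/d^{1+g}$. The local average $f(x)=K[Q(x)-Q(x-1/K)]$ of $Q'$ consequently satisfies
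\begin{equation}
|f|\le\frac{CK^2}{d},\qquad\frac{|Q'-f|}{K^2}+\frac{|f'|}{K^3}\le\frac{C}{d\,(Kd)^g}.
\label{interp}
\end{equation}
Since $Q$ is monotone, the left side of the second inequality also has integral at most $C$ over $I_j$. Integration by parts gives
\begin{equation}
F=\int\frac{Q'-f}{2p^2}e^{2i\phi}dx-\int\frac{f'}{4ip^3}e^{2i\phi}dx+\Big[\frac{fe^{2i\phi}}{4ip^3}\Big]+\int\frac{3fQ'}{8ip^5}e^{2i\phi}dx .
\end{equation}
The last two terms are at most $C/[Kd(x_j)]$. In the first two, the region $x<K^{2/r}$ contributes at most
\[
C\int_{x_j}^\infty x^{-1}(Kx)^{-g}dx\le C(Kx_j)^{-g}.
\]
In the region $x\ge K^{2/r}$, the second bound in Eq.~(\ref{interp}) equals $CK^{-1-\min(r,4/r)}\le CK^{-1-2c}$, so Eq.~(\ref{max}) applies. Altogether
\begin{equation}
\|T_j\|\le C\,[\tau_j^{1/3}+(K_jx_j)^{-g}].
\end{equation}
The product $K_jx_j\ge1$ grows by at least a factor $\sqrt2$ from each interval to the next. The sum over $j$ is bounded, and Eq.~(\ref{rms}) is proved for all $r$.

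An arbitrary window is the union of the intervals on which $(E-E_1)/(E_2-E_1)$ lies between $2^{-l}$ and $2^{1-l}$, for $l\ge1$. Equation (\ref{rms}) applies to each, and on each the density $\bar N'$ varies by at most a factor $\sqrt2$. The $l$th interval carries at most a fraction $2^{(1-l)/2}$ of $n$, because $[\bar N(E_1+t)-\bar N(E_1)]/\sqrt t$ is nondecreasing in $t$. Also $n\le2b\sqrt{E_2-E_1}/(\pi\hbar)$, so $\epsilon_*/(E_2-E_1)\le(n_*/n)^2$. Summing over $l$, we find
\begin{equation}
\frac1n\int_{E_1}^{E_2}(N-\bar N)^2\,d\bar N\le C\,[1+\ln_+(n_*/n)]^2 .
\end{equation}
For $L\le n/2$ the rigidity is at most twice the left side, which proves Eq.~(\ref{bound}). If $n/n_*$ stays bounded below along a sequence, Fatou's lemma shows that any limiting process has bounded rigidity, so it is not the GOE process.

Finally, suppose that $r>1$ and $V_0-V\ge c_0|x|^r$. In the rescaled units $x^r\le(2A/c_0)K^2$ throughout $I_j$. We may then take $d(x)=x$ on every interval with $K_jx_j\ge1$, whatever the value of $\tau_j$, with constants that depend also on $A/c_0$. This gives $|T_j|\le C(K_jx_j)^{-g}$ without an energy average. Thus $N-\bar N$ is bounded for all $E>V_0$, and the proof of (I) is complete.

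We turn to (II). The idea is to place near the top of the barrier a staircase whose terraces are crossed in equal times. The particle moves so slowly there that the staircase supplies almost the whole density of states. As the energy varies, the phases gathered on the terraces behave like independent random angles. A sequence of ever smaller staircases then serves all values of $\hbar$.

The random model that appears is that of Killip and Stoiciu. Let $\alpha_j$ be independent, rotationally invariant random variables in the open unit disk, and define
\begin{equation}
Z_0=z,\qquad Z_{j+1}=z\,\frac{Z_j-\bar\alpha_j}{1-\alpha_jZ_j},\qquad z=e^{2\pi is/M}.
\label{cmv}
\end{equation}
Let $\Pi_M$ be the stationary process of real solutions $s$ of $Z_{M-1}=\zeta$, with $\zeta$ an independent uniform point of the unit circle. Theorem 1.7(ii) of Ref.~\cite{ks}, in the variables of Sec.~2 of that paper, is the following. If
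\[
\langle|\alpha_j|^2\rangle=\frac2{\beta(j+1)}+o(1/j),\qquad\langle\ln^2(1-|\alpha_j|^2)\rangle=o(1/j),
\]
then $\Pi_M$ converges in law, as $M\to\infty$, to the bulk process of the circular $\beta$ ensemble. For $\beta=1$ this is the GOE process \cite{mehta}. We take the fixed moduli
\begin{equation}
|\alpha_j|=\rho_j=\sqrt{2/(j+3)},
\label{rho}
\end{equation}
which satisfy both conditions with $\beta=1$.

This convergence is complete, by an argument used for the limiting process in Ref.~\cite{vv}. Let $\Psi_j\ge0$ be the increase of $\arg Z_j$ between $s=0$ and $s=1/2$. Each of the $M$ factors $z$ adds $\pi/M$ to it. Each fractional linear map changes it by an amount of conditional mean zero, and leaves it in the same interval $[2\pi l,2\pi l+2\pi)$. Once $\Psi_j$ has reached $2\pi l$, the final excess over $2\pi l$ is therefore nonnegative, with conditional mean at most $\pi$. Markov's inequality and induction give ${\rm Prob}(\Psi_{M-1}\ge2\pi l)\le2^{-l}$. The interval $[0,1/2]$ contains at most $1+\Psi_{M-1}/2\pi$ points. By stationarity, every moment of $X_L$ is bounded uniformly in $M$, and so all moments converge.

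We next realize $\Pi_M$ by a staircase. Define
\begin{equation}
q_0=1,\qquad q_{j+1}=q_j\frac{1-\rho_j}{1+\rho_j},\qquad\lambda_j=\frac{q_j}{q_0+\dots+q_{M-1}} .
\end{equation}
Divide an interval $B\subset(-b,0)$ of length $\ell$, from left to right, into terraces of lengths $\lambda_j\ell$, $0\le j<M$. Let $U_{\rm st}=\kappa^2q_j^2$ on terrace $j$. For a continuous barrier put $U=V_0-V$ and
\begin{equation}
\Lambda=\frac{\kappa\ell}\hbar,\qquad
\xi=\frac1{\kappa\hbar}\int_B|U-U_{\rm st}|\,dx,\qquad
\nu=\frac1{\pi\hbar}\int_{x\notin B}\big(\sqrt{U+\kappa^2}-\sqrt U\big)dx .
\end{equation}
These measure the phase across the staircase, the error in its shape, and the number of levels supplied by the rest of the well. Fix $b$, $V_0$, $M$ and $0<\eta\le1/2$. Consider any sequence of barriers and parameters such that $\hbar\to0$, $\xi\to0$ and
\begin{equation}
(\nu+D)/\Lambda\le\exp(-D^{1/5}).
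\label{dom}
\end{equation}
We shall find the limiting statistics in the window $E=V_0+\kappa^2y$, $0\le y\le\eta$.

On terrace $j$ we use the Pr\"ufer angle with $p_j=\kappa\sqrt{q_j^2+y}$. It obeys $\hbar\theta'=p_j+(U-U_{\rm st})\sin^2\theta/p_j$. Up to an error $O(\xi)$, the angle $2\theta$ therefore advances across the terrace by
\begin{equation}
\phi_j(y)=2\Lambda\lambda_j\sqrt{q_j^2+y}.
\end{equation}
Between terraces it changes by Eq.~(\ref{jump}), with amplitude $\rho_j(y)=(p_j-p_{j+1})/(p_j+p_{j+1})$. Note that $\rho_j(0)=\rho_j$. The Weyl function is
\begin{equation}
\bar N=\Lambda G(y)+R(y),\qquad G(y)=\frac1\pi\sum_j\lambda_j\sqrt{q_j^2+y}.
\label{weyl}
\end{equation}
The part of $R$ that comes from outside $B$ is increasing, with variation at most $\nu$. The part that comes from $B$ has modulus and variation at most $\xi/q_{M-1}$. Indeed, $\sqrt{U+\kappa^2y}-\sqrt{U_{\rm st}+\kappa^2y}$ is monotone in $y$, has constant sign, and has modulus at most $|U-U_{\rm st}|/(\kappa q_{M-1})$. It follows that the law of the point $y$ corresponding to $u$ converges in total variation to the law with density proportional to $G'(y)$.

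The rest of the well enters through two angles. Let $\theta_-$ be the angle, at the left end of $B$, of the solution vanishing at $-b$. Let $\theta_+$ be the angle, at the right end of $B$, of the solution vanishing at $b$. Define both with the constant $p=\kappa$, so that they are monotone in the energy. Each passes a multiple of $\pi$ only at a level of the corresponding outer interval. By Eq.~(\ref{crude}) their variations over the window are at most $\pi(\nu+2D+1)$. Thus $\theta_-$, $\theta_+$ and $R$ all have variation $o(\Lambda)$. By Fubini's theorem, their variations over $[y-T/\Lambda,y+T/\Lambda]$ tend to zero in probability for every fixed $T$.

Under the shift $y\to y+t/\Lambda$ we therefore have
\begin{equation}
\theta_\pm\to\theta_\pm,\qquad\phi_j\to\phi_j+tv_j,\qquad\bar N\to\bar N+\frac t{2\pi}\sum_jv_j,\qquad v_j=\frac{\lambda_j}{\sqrt{q_j^2+y}} .
\label{flow}
\end{equation}
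The errors tend to zero in probability, uniformly for bounded $t$. The shift changes the law of $y$ by $o(1)$ in total variation. Hence any limiting joint law of $y$, $e^{2i\theta_\pm}$ and the $e^{i\phi_j}$ is invariant under $\phi_j\to\phi_j+tv_j(y)$.

The analytic functions $v_j(y)$ have distinct singularities, so a nontrivial integer relation among them holds at only finitely many points of $[0,\eta]$. They are thus rationally independent for almost every $y$. By the Kronecker--Weyl theorem, the $\phi_j$ become independent uniform angles, independent also of $y$ and $\theta_\pm$. This is the ergodic mechanism of Barra and Gaspard for quantum graphs \cite{bg}, with the dispersion of the momenta in place of incommensurate lengths.

Let $\theta_{\rm in}$ and $\theta_{\rm out}$ be $\theta_-$ and $\theta_+$ converted to the momenta $p_0$ and $p_{M-1}$. Put $\omega_j=2\theta_{\rm in}+\phi_0+\dots+\phi_j$, evaluated at $y$. In the limit the $\omega_j$ are again independent and uniform, given $y$ and $\theta_\pm$. At the shifted energy, write $e^{2i\theta}=e^{i\omega_j}Z_j$ at the right end of terrace $j$. Equations (\ref{jump}) and (\ref{flow}) give in the limit
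\begin{equation}
Z_0=e^{itv_0},\qquad Z_{j+1}=e^{itv_{j+1}}\frac{Z_j-\bar\alpha_j}{1-\alpha_jZ_j},\qquad\alpha_j=-\rho_j(y)e^{i\omega_j}.
\label{chain}
\end{equation}
The levels are the solutions of $Z_{M-1}=\exp(2i\theta_{\rm out}-i\omega_{M-1})$, at the unfolded positions $s=t\sum v_j/2\pi$. The true levels converge to these one by one. To see this, note that the mismatch of angles at the right end of $B$ converges locally uniformly to a strictly increasing continuous function of $t$. By Sturm's theorem it equals any given multiple of $\pi$ at no more than one energy. We call the resulting limit process $\Pi_{M,\eta}$.

This convergence is also complete. Equations (\ref{jump}) and (\ref{weyl}) show that $|N_B-\bar N_B|$ is bounded in the window by a constant depending only on $M$. Inserting walls at the ends of $B$ changes $N$ by at most two. Hence $X_L$ is bounded by a constant depending on $M$ and $L$, unless $u$ is within $L$ of an end of the window or of an unfolded level of an outer interval. That exceptional event has probability $O((\nu+D)/\Lambda)$, and on it $X_L\le2L+2D$. By Eq.~(\ref{dom}) it contributes nothing to any moment in the limit.

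At $y=0$ all the $v_j$ are equal, and Eq.~(\ref{chain}) is Eq.~(\ref{cmv}). Since the counts are bounded for fixed $M$, the process $\Pi_{M,\eta}$ converges completely to $\Pi_M$ as $\eta\to0$. Complete convergence is weak convergence together with the convergence of countably many numbers, so it is described by a metric. Choose $\eta_M\le1/2$ with $\Pi_{M,\eta_M}$ within $1/M$ of $\Pi_M$. Because the sequence of barriers above was arbitrary, we have proved the following criterion.

{\it For each $M$ there is $t_M>0$ such that, if $\hbar\le t_M$, $\xi\le t_M$ and Eq.~(\ref{dom}) holds, the statistics in $[V_0,V_0+\eta_M\kappa^2]$ are within $2/M$ of $\Pi_M$.}

It remains to put infinitely many staircases into one barrier. For large $m$ define
\begin{equation}
h_m=e^{-m^4},\qquad w_m=h_m^{\sigma_m},\qquad\kappa_m=\delta_mh_m/w_m .
\end{equation}
Staircase $m$ will have momentum scale $\kappa_m$, length $\ell_m$ and steps of width $w_m$. It will serve the range $h_m\le\hbar\le h_{m-1}$.

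In cases (a) and (b) take $\sigma_m=2/(r+2)$. In case (c) let $\sigma_m$ decrease to zero so slowly that $\sigma_m\ge m^{-1/2}$ and $h_m^{-\sigma_m/2}\ge n_0(\hbar)$ throughout this range.

In cases (a) and (c) take $\delta_m=1/m$ and $\ell_m=e^{-m^2}$, and call every $m$ active. In case (b) take
\[
\delta_m=\max\Big\{1/m,\ \big[n_0(h_m)\,h_m^{2/(r+2)}\big]^{1/3}\Big\},
\]
which tends to zero. Choose an infinite set of active indices so sparse that, for each active $m$, the sum of $\delta_{m'}$ over active $m'>m$ is at most $e^{-m^2}$. Put $\ell_m=\delta_m$ for active $m$, and $\ell_m=e^{-m^2}$ otherwise.

In all cases, for large $m$ and some $c'>0$,
\begin{equation}
\ell_m\ge e^{-m^2},\qquad w_m\le e^{-m^{7/2}},\qquad\kappa_m/\kappa_{m-1}\le e^{-c'm^3}.
\label{scales}
\end{equation}
The tails $b_m=\sum_{m'\ge m}\ell_{m'}$ satisfy $b_{m+1}\le e^{-m}\ell_m$ for large active $m$. Let the number of terraces $M=M_m$ tend to infinity so slowly that
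\begin{equation}
M\le m,\qquad q_{M-1}\ge1/m,\qquad\eta_M\ge10\delta_m,\qquad t_M\ge\max(h_{m-1},2\delta_m).
\label{slow}
\end{equation}
This is possible because any fixed $M$ meets these conditions for all large $m$.

Starting from a large index, place staircase $m$ on $[-b_m,-b_{m+1}]$. The resulting step function decreases to zero as $x$ increases to zero. Each terrace of staircase $m$ has length at least $\ell_m/m^2$, which is much larger than $w_m$ and $w_{m-1}$. Fix a smooth function $S$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $S'>0$ in between. Use a rescaled copy of $S$ to spread the jump at the right end of each terrace over the last $w_m$ of that terrace. This defines a function $U$ with
\begin{equation}
|U^{(l)}|\le C_l\,\kappa_m^2w_m^{-l}
\label{deriv}
\end{equation}
on staircase $m$.

In case (c) the right side tends to zero for every $l$, so $U$ is $C^\infty$ up to the origin, with all derivatives zero there. In cases (a) and (b) we have $\kappa_m^2=\delta_m^2w_m^r$, so the derivatives of order at most $r$ tend to zero. For the H\"older condition, take $x$ in staircase $m$ and $x<x'\le0$. If $x'-x\ge w_m$, use $|U^{(k)}|\le Cw_m^\gamma$ at both points. Otherwise use $|U^{(k+1)}|\le Cw_m^{\gamma-1}$ between them, which holds because staircase $m+1$ begins with a long flat piece. Thus $U$ is of class $C^r$.

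Add to $U$ the smooth function $\sum_mh_m^4S(-x-b_{m+1})$. It makes $U'$ strictly negative and is at most $2h_m^4$ on staircase $m$. For small $x>0$ put $U=\exp(-|\ln x|^{3/2})$, all of whose derivatives vanish at the origin. Continue $U$ smoothly on both sides, with $U'\neq0$, until it reaches $V_0$ at $|x|=a$, and put $U=V_0$ beyond. Then $V=V_0-U$ is a barrier of the required form.

We verify the criterion for a large active $m$ and $h_m\le\hbar\le h_{m-1}$, with $B$ the $m$th staircase. The jumps in $B$ add up to at most $\kappa_m^2$, so
\begin{equation}
\xi\le\frac{\kappa_m^2w_m+2h_m^4}{\kappa_mh_m}\le2\delta_m\le t_M .
\end{equation}
Outside $B$ we have $U\ge(\kappa_{m-1}/m)^2$ except on three sets: the last step of staircase $m-1$, the later staircases, and an interval $0\le x\le\exp(-c''m^{8/3})$ with $c''>0$. Since $\sqrt{U+\kappa^2}-\sqrt U\le\min(\kappa,\kappa^2/2\sqrt U)$, Eq.~(\ref{scales}) gives
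\begin{equation}
\frac\nu\Lambda\le\frac1{\pi\ell_m}\Big[w_{m-1}+b_{m+1}+e^{-c''m^{8/3}}+bm\frac{\kappa_m}{\kappa_{m-1}}\Big]\le e^{-m}.
\end{equation}
Furthermore,
\begin{equation}
\delta_m\Lambda=\delta_m^2\ell_m\frac{h_m}\hbar\,h_m^{-\sigma_m}\ge e^{-5m^3}h_m^{-\sigma_m}\ge h_m^{-\sigma_m/2},
\label{size}
\end{equation}
while $D=O(m^4)$. Hence $(\nu+D)/\Lambda\le2e^{-m}$, and Eq.~(\ref{dom}) holds. The statistics in $[V_0,V_0+\eta_M\kappa_m^2]$ are within $2/M_m$ of $\Pi_{M_m}$, and so they converge completely to those of the GOE.

To count the levels, note that $G'(y)\ge1/9$ for $y\le1$. Equations (\ref{weyl}) and (\ref{slow}) give
\[
n\ge\eta_M\Lambda/9-2m\delta_m\ge\delta_m\Lambda .
\]
Equation (\ref{size}) now gives the size claimed in (c). It also gives the lower bound in (a), and (I) gives the matching upper bound. In case (b), at $\hbar=h_m$ with $m$ active, we obtain $n\ge\delta_m^3h_m^{-2/(r+2)}\ge n_0(\hbar)$.

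For the spacings, let $f$ be continuous with compact support. Sum $f$ over the spacings whose lower end lies in $[u,u+1)$. By Eq.~(\ref{crude}), the mean of this sum differs by $O(D/n)\to0$ from the average of $f$ over all spacings in the window. The sum is bounded by a multiple of $X_1$, and it is continuous at almost every GOE configuration. Its mean therefore converges, and the limiting spacing law is the exact Gaudin--Mehta law. This completes the proof of (II).

It is instructive to compare these barriers with the square one. Above a square barrier there are two jumps, and by Eq.~(\ref{jump}) each changes $\theta$ by less than $\pi/2$. Hence $|N-\bar N+1/2|\le3/2$ and $\Delta_3(L)\le9/4$, for any height, width and position, and so for any ensemble of them. This is an instance of the known fact that finitely many steps can reproduce random matrix statistics only approximately \cite{db}. The fit of Ref.~\cite{bahl} can thus hold only over a bounded range of $L$. By the last part of (I), GOE statistics are also excluded above any smooth barrier with a nonzero derivative of some order at the top, and in particular above any nonconstant analytic barrier. A separatrix alone does not produce them.

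The construction also shows that the Dyson index of a double well is not fixed by its symmetry. Replacing Eq.~(\ref{rho}) by $\rho_j^2=2/[\beta(j+1)+2]$ changes nothing in the proof of (II), and yields the statistics of the circular $\beta$ ensemble for any $\beta>0$. For $\beta=2$ these are the statistics of the Gaussian unitary ensemble, although the Hamiltonian is real.

Our barriers are specially designed, and the proof gives no rate of convergence. We have not treated windows below the top of the barrier.

In conclusion, a single smooth, time-independent double well can have exact GOE statistics just above its barrier, although its classical motion is integrable. The smoothness of the barrier determines how far these statistics can extend. If ${\cal N}\propto1/\hbar$ levels lie below the top of a $C^r$ barrier, then only $o({\cal N}^{2/(r+2)})$ consecutive levels above it can follow the GOE, and every such number is reached by some barrier along a sequence of values of $\hbar$.

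\end{document}
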